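# Random Matrix Theory and Vertex Models: Poisson Statistics for the Asymmetric Six-Vertex Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyer, Anglès d'Auriac and Maillard observed numerically that symmetric transfer matrices of the asymmetric eight-vertex model have Poissonian spectra when the model is Yang–Baxter integrable. We prove Poisson statistics for the integrable case that they had to leave aside, the asymmetric six-vertex model, whose spectrum is complex. The Boltzmann weights are nonnegative and lie in an explicit region containing interacting models of every anisotropy. Each row is translation invariant. The spectral parameters of the rows are drawn independently from a real interval, whose half-width may be as small as $\exp(-L^{1/100})$ for rows of length $L$. At every density and in every momentum block, the nearest neighbors of an eigenvalue become distributed as in a planar Poisson process.

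## I. Introduction

Berry and Tabor [1] predicted that the levels of a generic integrable system behave locally like independent points. Meyer, Anglès d'Auriac and Maillard [2] tested this prediction on the asymmetric eight-vertex model, with rows of up to 16 sites. They found Poissonian spacings in the Yang–Baxter integrable cases and level repulsion at generic points, and suggested that commuting transfer matrices should explain the difference. Their method required real spectra. It therefore excluded the asymmetric six-vertex model, and they left the study of complex spectra open.

For complex spectra, integrability is expected to give a planar Poisson process [3]. The numerical evidence is now extensive and includes the asymmetric exclusion process [4,5]. There are also integrable systems with non-Poissonian spectra [6,7], so a proof must use more than commutation. Rigorous results concern random lattice-point problems [8], pair correlations of flat tori [9], Anderson localization [10] and form factors of strongly localized circuits [11]. We know of no published proof of Poisson statistics for the transfer matrix of an interacting vertex model.

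Here we give such a proof for the asymmetric six-vertex model on a layered lattice. It treats the whole spectrum of each symmetry block, half filling included, and gives the joint law of any fixed number of neighbors. The only randomness is in the spectral parameters of the rows, and it may vanish faster than any power of $L$.

The proof has two steps. First, commutation makes each eigenvalue an analytic function of the spectral parameter, and we show that these functions are well separated although their values are exponentially dense. Second, a tiny change of the rows then displaces neighboring eigenvalues almost independently.

Several ideas are borrowed. Independent displacements were shown to produce a Poisson process by Dobrushin, and levels were treated as moving particles by Pechukas [12]. Our labelling of Bethe roots extends the one used for the totally asymmetric exclusion process [13]. Our lower bound for integer sequences is a discrete variant of those of Borwein, Erdélyi and Kós [14].

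Section II defines the statistics. Section III presents the model and the exact results on its eigenvalues. The theorem is stated and proved in Sec. IV and discussed in Sec. V. Two appendices contain the technical estimates.

## II. Methods of RMT for Complex Spectra

### A. Unfolding and Quantities Characterizing the Spectrum

Eigenvalues are counted with multiplicity. Fix $K\ge2$. For an eigenvalue $\Lambda$, let $\zeta_1,\dots,\zeta_K$ be the differences $\Lambda'-\Lambda$ to its $K$ nearest neighbors, ordered by modulus. Put

$$\mathbf r(\Lambda)=(\zeta_1/\zeta_K,\dots,\zeta_{K-1}/\zeta_K).\tag{1}$$

Ties are broken arbitrarily, and $\mathbf r=0$ if $\zeta_K=0$. Division by $\zeta_K$ is the planar form of unfolding by a running average.

For a planar Poisson process of any intensity, $\mathbf r$ has the law $\mathsf P_K$ of $K-1$ independent uniform points of the unit disc, ordered by modulus. We call a sequence of random spectra **Poissonian** if, for every $K$ and every continuous $F$, the average of $F(\mathbf r(\Lambda))$ over the spectrum converges in probability to $\int F\,d\mathsf P_K$.

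For $K=2$ this says that the complex spacing ratio of Ref. [5] is uniform on the disc. The unfolded spacing $2\sqrt{K/\pi}\,|\zeta_1/\zeta_K|$ exceeds $t$ with limiting frequency $(1-\pi t^2/4K)_+^{K-1}$. As $K\to\infty$ this becomes the planar Poisson law $e^{-\pi t^2/4}$.

### B. Discarding Eigenvalues

The following fact will let us set aside a vanishing fraction of the spectrum. Let $\mathcal S$ be a finite multiset in the plane and $x$ a point. Consider the points $\Lambda\in\mathcal S$ for which the closed disc of center $\Lambda$ and radius $|x-\Lambda|$ contains at most $K+1$ points of $\mathcal S$. *There are at most $6(K+1)$ of them.*

Indeed, cut the plane into six sectors of angle $\pi/3$ at $x$. In each sector, the disc of the farthest such point contains all the others.

## III. The Asymmetric Six-Vertex Model on a Square Lattice

### A. Generalities

We use the weights of Ref. [2] with $d=d'=0$. A vertex has weight $a$ if its four edges are empty and $a'$ if they are all occupied. It has weight $b$ if only the vertical edges are occupied and $b'$ if only the horizontal ones are. The two allowed corners have weights $c$ and $c'$. We assume that $a'\ge0$ and that the other weights are positive. Put

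$$z_0=\frac a{b'},\qquad \mu=\frac{a'b'}{ab},\qquad \delta=\frac{aa'+bb'-cc'}{ab},\qquad S(w,v)=1-\delta w+\mu wv .$$

The usual anisotropy is $\Delta=\delta/(2\sqrt\mu)$, and the free-fermion condition is $\delta=0$.

Fix a density $\rho_0\in(0,1)$ and let $\Omega=\{w\in\mathbb C:|w|\le|1-\delta w|^{\rho_0}\}$. The weights are **admissible** if

$$|\delta|\,\rho_0^{\rho_0}(1-\rho_0)^{1-\rho_0}<1,\qquad z_0\notin\Omega,\qquad S(w,v)\ne0\ \text{ for all }w,v\in\Omega\cup\{z_0\}.\tag{2}$$

These conditions are open. Here are three families of examples.

(i) Any positive weights with $cc'\ne aa'$ become admissible in a sufficiently strong horizontal field. The field multiplies $a,b$ by $e^H$ and $a',b'$ by $e^{-H}$, leaving $\Delta$ unchanged. As $H\to\infty$, the set $\Omega$ tends to the unit disc and $z_0\to\infty$. For $w,v\in\Omega$, both $S(w,v)$ and $S(w,z_0)$ tend to $1$, while $S(z_0,w)\to(cc'-aa')/(bb')$. Finally, $S(z_0,z_0)=z_0cc'/(ab)>0$ in any field. Thus every real $\Delta$ occurs.

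(ii) For the five-vertex model, $a'=0$, the last condition in (2) is automatic.

(iii) The stochastic model $a=a'=b+c=b'+c'=1$ has $\mu=q$ and $\delta=1+q$, where $q=b'/b$. It is admissible when $q$ is small and $b$ is close to $1$.

### B. The Row-to-Row Transfer Matrix

On a periodic row of length $L$, the transfer matrix conserves the number $n$ of occupied vertical edges and the momentum $k$. We write

$$\rho=n/L\to\rho_0,\qquad N=\binom Ln .$$

The block $(n,k)$ has dimension $N_k\sim N/L$, because a nontrivial translation fixes at most $\sqrt N$ configurations.

Let $T(z)$ be the transfer matrix with weights

$$a=b=1,\qquad b'=1/z,\qquad a'=\mu z,\qquad c=c'=\sqrt{S(z,z)/z}.$$

The original matrix is $a^{L-n}b^n\,T(z_0)$. The matrices $T(z)$ commute [15], so they can be triangularized together and have joint eigenvalues $\Lambda(z)$.

Let $z_1,\dots,z_L$ be independent and uniform on

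$$J=[z_0-\kappa,z_0+\kappa],\qquad e^{-L^{0.01}}\le\kappa\le\kappa_0,\tag{3}$$

where $\kappa_0$ is a small constant. The transfer matrix across these $L$ rows is $\mathcal T=T(z_1)\cdots T(z_L)$. We study the numbers

$$\exp(E/p),\qquad E=\sum_{i=1}^L\log\Lambda(z_i),\qquad p=1\ \text{ or }\ p=L,\tag{4}$$

with the logarithm continuous on $J$. If $\Lambda$ vanishes on $J$, take any $p$th root of $\prod_i\Lambda(z_i)$.

For $p=1$ these are the eigenvalues of $\mathcal T$. For $p=L$ they are its *eigenvalues per row*, which reduce to those of the single matrix $T(z_0)$ as $\kappa\to0$.

Below, $L$ is large. The letters $C$ and $\gamma$ denote positive constants independent of $L$, $k$ and $\kappa$, which may change from line to line.

### C. Integrability of the Six-Vertex Model

#### 1. The Bethe ansatz

We use the following classical result, valid also for complex weights [15]. Suppose that distinct nonzero numbers $w_1,\dots,w_n$, with all $S(w_j,w_l)\ne0$, solve

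$$w_j^L=(-1)^{n-1}\prod_l\frac{S(w_j,w_l)}{S(w_l,w_j)}.\tag{5}$$

Then the vector

$$\psi(x_1<\dots<x_n)=\sum_\pi\operatorname{sgn}\pi\prod_{i<j}S(w_{\pi i},w_{\pi j})\prod_iw_{\pi i}^{x_i}$$

is multiplied by $\prod_jw_j$ under translation. For $z\neq w_1,\dots,w_n$ it satisfies $T(z)\psi=\Lambda(z)\psi$, where

$$\Lambda(z)=\prod_j\frac{S(w_j,z)}{1-w_j/z}+(-1)^nz^{-L}\prod_j\frac{S(z,w_j)}{1-w_j/z}.\tag{6}$$

We do not assume completeness. We now construct all but a vanishing fraction of the eigenvalues.

#### 2. Regular labels

Call the $L$ solutions of $\omega^L=(-1)^{n-1}$ *sites*. A *label* is a set $I$ of $n$ sites, identified with its indicator function. For a function $\tau$ on the sites, write $\hat\tau(m)=\sum_\omega\tau(\omega)\omega^m$.

A uniform label is obtained by occupying sites independently with probability $\rho$ and conditioning on an event of probability at least $1/(L+1)$. We use this comparison in all counts of labels.

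A label is *regular* if $|\hat I(m)|\le L^{0.6}$ for $1\le m<L$, and if its number of points in every arc is within $L^{0.6}$ of the mean. By Hoeffding's inequality, at most $Ne^{-\gamma L^{0.2}}$ labels are irregular. If $I$ is regular and $g$ is analytic on a fixed disc of radius greater than $1$, Taylor expansion gives

$$\sum_{\omega\in I}g(\omega)=ng(0)+O(L^{0.6}\|g\|),\qquad \sum_{\omega\in I}\omega^mg(\omega)=O(L^{0.6}\|g\|)\tag{7}$$

for $1\le m\le L/2$. Here $\|g\|$ is the supremum norm.

#### 3. Solution of the Bethe equations

Let $U(w)=w(1-\delta w)^{-\rho}$, with the principal branch. On the cut, $1/|U|\le|\delta|\rho^\rho(1-\rho)^{1-\rho}<1$. For $R>1$ close to $1$, the function $U$ is therefore a proper map from $\{|U|<R\}$ to the disc of radius $R$. It has only one zero, which is simple, so it has an analytic inverse $W$.

By (2), after decreasing $R$, the kernel

$$\Theta(u,u')=\log S(W(u),W(u'))-\log S(W(u'),W(u))$$

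is analytic, bounded and antisymmetric for $|u|,|u'|<R$. Also $W(u)=ue^{\rho\Theta(u,0)}$. Put $R_1=\sqrt R$.

For $h$ in a small fixed ball of bounded analytic functions on $|u|<R$, the map $Z(u)=ue^{-h(u)}$ has an inverse on $|\omega|\le R_1$. Consider the equation

$$h(u)=\frac1L\sum_{\omega\in I}\big[\Theta(u,Z^{-1}(\omega))-\Theta(u,0)\big].\tag{8}$$

The right side is analytic in $h$. For regular $I$ it is $O(L^{-0.4})$ on the whole ball, by (7). By Cauchy's estimate it is a contraction of the ball of half the radius. Hence (8) has a solution $h_I=O(L^{-0.4})$, with associated map $Z_I$.

For $\omega_j\in I$, put $u_j=Z_I^{-1}(\omega_j)$ and $w_j=W(u_j)$. Then

$$w_j=\omega_j\exp\Big(\frac1L\sum_l\Theta(u_j,u_l)\Big).$$

The $w_j$ are distinct, solve (5), and satisfy $\prod w_j=\prod\omega_j$. Denote the function (6) by $\Lambda_I$.

These functions are joint eigenvalues, with the correct multiplicities. To see this, multiply $a'$, $b'$ and $cc'$ by $\lambda$, with $|\lambda|\le1$. The kernel becomes $\Theta(\lambda u,\lambda u')$, so the construction is analytic in $\lambda$ and continuous up to $\lambda=1$.

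At $\lambda=0$ the vectors $\psi$ are distinct Slater determinants. They are therefore linearly independent for generic $\lambda$. For such $\lambda$ and any polynomial in the $T(z)$, the linear factors given by regular labels of momentum $k$ have a product that divides the characteristic polynomial of the block. Divisibility persists at $\lambda=1$ by continuity.

### D. Some Exact Results on the Eigenvalues

By (7), near $z_0$ the ratio of the second term of (6) to the first has modulus $(|1-\delta z|^\rho/|z|)^Le^{O(L^{0.6})}$. This is exponentially small, since $z_0\notin\Omega$. On a fixed disc about $z_0$ we thus have $\log\Lambda_I=O(L)$ and

$$(\log\Lambda_I)'=f_I+O(e^{-\gamma L}),\qquad f_I(z)=\sum_j\Big[\frac{\mu w_j}{S(w_j,z)}-\frac1{z-w_j}+\frac1z\Big].\tag{9}$$

Let $\Gamma=W(\{|u|=R_1\})$. For $g$ analytic on $|u|\le R_1$, the residue theorem gives

$$\sum_j[g(u_j)-g(0)]=-\frac1{2\pi i}\oint_\Gamma g(U(z))f_I(z)\,dz.\tag{10}$$

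The poles of $f_I$ lie near $\Omega$ and, if $\mu\ne0$, near its Möbius image under $w\mapsto(\delta w-1)/(\mu w)$. By (2) these two closed Jordan domains on the sphere are disjoint and avoid $z_0$. Their complement is connected. Hence there is a fixed connected open set $\mathcal D\supset\Gamma\cup J$, symmetric under conjugation, on which every $f_I$ is analytic and $O(L)$.

We measure the separation of two labels by

$$r_1(I,I')=\max_J|f_I-f_{I'}|,\qquad r_2(I,I')=\min_\varphi\max_J\big|\operatorname{Re}e^{i\varphi}(f_I-f_{I'})\big|.$$

The second quantity is needed because the spectral parameters are real. A small $r_2$ means that $E_I-E_{I'}$ can move essentially in only one direction of the plane.

The following estimates for regular labels are proved in Appendix B.

**(A)** All but at most $Ne^{-\sqrt L}$ labels $I$ satisfy $r_1(I,I')\ge e^{-L^{0.9}}$ for every $I'\ne I$.

**(B)** For $L^{1/8}\le s\le L$, at most $N^2e^{-\gamma s}$ pairs have $r_2\le e^{-s^{0.8}}$.

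**(C)** At most $N^{3/2}e^{-\gamma L}$ pairs have $r_2\le e^{-L^{0.8}}$.

## IV. Results of the RMT Analysis

### A. General Statement

**Theorem.** *Let $0<\rho_0<1$ and let the weights satisfy (2). There is $\kappa_0>0$ with the following property. Let $L\to\infty$ with $n/L\to\rho_0$, with any sequence of momenta $k$ and any sequence $\kappa$ satisfying (3). Then the spectrum of $\mathcal T$ in the block $(n,k)$ is Poissonian. So is its spectrum of eigenvalues per row.*

The second assertion shows that the effect does not come from the winding of phases in an $L$th power. By (9), all but a vanishing fraction of the eigenvalues per row equal those of the homogeneous matrix $T(z_0)$ up to a factor $1+O(L\kappa)$.

The proof occupies the rest of this section. We write $E_I$ for the sum in (4), and set

$$\ell=L^3N^{-1/2},\qquad \theta=\gamma L^{-0.01},$$

where $\theta$ is the exponent in inequality (A1) of Appendix A.

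### B. Close Pairs of Eigenvalues

Let $m_0=\lfloor L^{1/4}\rfloor$ and $\nu^2=m_0L\rho(1-\rho)/2$, and put

$$\hat v_I=\nu^{-1}\big(\hat I(1),\dots,\hat I(m_0)\big)\in\mathbb C^{m_0}.$$

Call $I$ and $I'$ *orthogonal* if the Gram matrix of $\operatorname{Re}\hat v_I,\operatorname{Im}\hat v_I,\operatorname{Re}\hat v_{I'},\operatorname{Im}\hat v_{I'}$ is entrywise within $L^{-1/40}$ of the identity.

The sequences $\operatorname{Re}\omega^m$ and $\operatorname{Im}\omega^m$, for $1\le m\le m_0$, have sum zero and are mutually orthogonal with squared norm $L/2$. For independent occupations, the mean Gram matrix is therefore the identity. Each entry is a quadratic form $Q$ in the centered occupations, with $\|Q\|,\|Q\|_{\rm HS}^2\le C/m_0$.

The Hanson–Wright inequality [16] bounds the probability of a deviation $t$ by $2\exp[-\gamma\min(t^2/\|Q\|_{\rm HS}^2,\,t/\|Q\|)]$. Hence

$$\#\{\text{nonorthogonal pairs}\}\le N^2e^{-\gamma L^{0.2}}.\tag{11}$$

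Call a label *good* if it is regular, has momentum $k$, satisfies the conclusion of (A), and has its own $2\times2$ Gram matrix within $L^{-1/40}$ of the identity. There are $(1-o(1))N_k$ good labels. Call two distinct good labels *close* if $|E_I-E_{I'}|\le L\ell$ modulo $2\pi i$. We claim that

$$\mathbb P(\text{close})\le3^{-L}+\begin{cases}N^{-1}(L/r)^{C/\theta}&\text{if }r_2\ge r\text{ and }e^{-L^{0.8}}\le r\le1,\\[2pt] N^{-1/2}e^{L^{0.92}}&\text{in all cases.}\end{cases}\tag{12}$$

Let $G=\log\Lambda_I-\log\Lambda_{I'}$, so that $G'$ and $G''$ are $O(L)$. Suppose $r_2\ge r$. By (A1) and (9), for each $\varphi$,

$$|\operatorname{Re}e^{i\varphi}G'|\ge\sigma:=(r/L)^{C/\theta}$$

outside a subset of $J$ of relative measure $1/20$. Apply this to a point $z$, and then to an independent point $z'$ with $\varphi=\pi/2-\arg G'(z)$. The map $(z,z')\mapsto G(z)+G(z')$ then has Jacobian of modulus at least $\sigma^2$ with probability at least $9/10$.

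Group the rows into $\lfloor L/2\rfloor$ pairs. The probability that no pair has this property is at most $3^{-L}$.

Now consider one pair and fix the other rows. Cut $J^2$ into equal squares of side comparable to $\sigma^2/L^3$. On a square containing a point with the property, the map multiplies all distances by at least $\gamma\sigma^2/L$, and its image has diameter less than $1$. Closeness thus confines $(z,z')$ to a set of diameter $CL^2\ell/\sigma^2$. Within the square this has probability at most $C(L^5\ell/\sigma^4)^2$. Summing over the pairs of rows gives the first bound in (12).

For the second bound, use (A) and apply (A1) to $f_I-f_{I'}$ itself. This gives $|G'|\ge e^{-CL^{0.91}}$ outside a set of relative measure $1/20$. The same argument, with single rows and intervals, yields the claim.

We sum (12) over three classes of pairs.

- By (C), the pairs with $r_2\le e^{-L^{0.8}}$ contribute at most $Ne^{-\gamma L}$.
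- For $s=L/2,L/4,\dots$ with $s\ge L^{1/8}$, consider the pairs with $e^{-(2s)^{0.8}}<r_2\le e^{-s^{0.8}}$. By (B) they contribute at most $Ne^{-\gamma s+Cs^{0.88}}$, since $L^{0.01}\le s^{0.08}$.
- Every remaining pair has $r_2>e^{-2L^{0.1}}$, so it is close with probability at most $N^{-1}e^{CL^{0.11}}$.

The terms $3^{-L}$ contribute at most $N(2/3)^L$ in total. Using (11), we obtain

$$\mathbb E\,\#\{\text{close pairs}\}\le Ne^{L^{0.12}},\qquad \mathbb E\,\#\{\text{close nonorthogonal pairs}\}\le Ne^{-L^{0.1}}.$$

Let $\mathcal G$ be the set of good labels that are close to at most $e^{L^{0.15}}$ others and are orthogonal to all of them. By Markov's inequality, $|\mathcal G|/N_k\to1$ in probability.

### C. Motion of the Eigenvalues

We next construct a small change of the rows that moves $E_I$ with velocity nearly $\hat v_I$.

Write $Z_I^{-1}(\omega)=\omega e^{\tilde h(\omega)}$, with $\tilde h=O(L^{-0.4})$. Applying (7) to $e^{m\tilde h}-1$ gives, for $1\le m\le m_0$,

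$$\sum_ju_j^m=\hat I(m)+O(L^{0.45}).\tag{13}$$

By (10) the left side is $\Phi_m(f_I)$, where $\Phi_m(g)=-(2\pi i)^{-1}\oint_\Gamma U^mg\,dz$.

Cut $J$ into $\lceil N^{1/4}\rceil$ equal intervals, and $J^L$ into the corresponding cubes. With probability tending to $1$, the center $z^*$ of the cube containing $(z_1,\dots,z_L)$ has a coordinate in every subinterval of $J$ of relative length $L^{-3/4}$. For such a cube and every bounded analytic $g$ on $\mathcal D$,

$$|\Phi_m(g)|\le e^{L^{0.31}}\max_i|g(z_i^*)|+L^{-1}\|g\|.\tag{14}$$

To check this, normalize $\|g\|=1$. Since $|\Phi_m(g)|\le C^{m_0}\max_\Gamma|g|$, we may assume that $\max_i|g(z_i^*)|\le e^{-L^{0.3}}$. On $J$, replace $g$ by its Taylor polynomial of degree $\lceil L^{0.3}\rceil$, with error $O(e^{-L^{0.3}})$. Markov's inequality for the derivative of a polynomial gives $\max_J|g|\le Ce^{-L^{0.3}}$, because $L^{0.6}L^{-3/4}\to0$. Then (A1) gives $\max_\Gamma|g|\le Ce^{-\gamma L^{0.29}}$, and (14) follows.

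Apply the Hahn–Banach theorem to (14), on the real space of functions with $g(\bar z)=\overline{g(z)}$. It provides real numbers $A_{im}$ with

$$\sum_i|A_{im}|\le e^{L^{0.31}},\qquad \Phi_m(g)=\sum_iA_{im}g(z_i^*)+O(\|g\|/L).$$

The last identity extends to all $g$ by complex linearity. On the exceptional cubes put $A=0$.

Let $\xi$ be an independent standard Gaussian vector in $\mathbb R^{m_0}$, and make the replacement

$$z_i\longmapsto z_i+\ell\nu^{-1}\sum_mA_{im}\xi_m.\tag{15}$$

For fixed $\xi$ with $|\xi|\le L$, each cube is translated by $N^{-1/2+o(1)}$, whereas its side is $N^{-1/4+o(1)}$. The law of the rows therefore changes by $o(1)$ in total variation. It suffices to prove the theorem after the replacement.

Let $e_I$ be the value of $E_I$ before the replacement. The set $\mathcal G$ is also defined from these values. By (9), (13) and Taylor's formula, the new value for $|\xi|\le L$ is

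$$Y_I+O(N^{-0.9}),\qquad Y_I=e_I+\ell\,v_I\cdot\xi,\qquad v_I=\hat v_I+O(L^{-0.05}).\tag{16}$$

### D. Poissonian Behavior

Condition on the rows before the replacement, assuming that their cube is not exceptional and that $|\mathcal G|\sim N_k$. Regard $e_I$ and $Y_I$ as points of the cylinder $\mathbb C/2\pi ip\mathbb Z$, lifted locally to the plane. Define

$$\mathcal C(y)=\{I\in\mathcal G:|e_I-y|\le\ell\log L\},\qquad \varrho(y)=\sum_{I\in\mathcal C(y)}\phi(y-e_I),\qquad \phi(x)=\frac{e^{-|x|^2/2\ell^2}}{2\pi\ell^2}.$$

Any two members of $\mathcal C(y)$ are close, hence orthogonal. Moreover $\varrho(y)\le e^{L^{0.15}}/\ell^2$.

For a fixed number of pairwise orthogonal labels, the real and imaginary parts of the $Y_I$ have covariance matrix $\ell^2(\mathbf 1+O(L^{-1/40}))$. Their joint density is therefore

$$(1+o(1))\prod_I\phi(y_I-e_I),\tag{17}$$

uniformly when all $|y_I-e_I|\le2\ell\log L$.

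*A typical eigenvalue lands where $\varrho$ is large.* Choose $I$ uniformly in $\mathcal G$. With probability tending to $1$, we have $I\in\mathcal C(Y_I)$. The support of $\varrho$ has area at most $CL^3$, since $\operatorname{Re}e_I=O(L^2)$ and $p\le L$. By (17),

$$\mathbb P\big(I\in\mathcal C(Y_I),\ \varrho(Y_I)<L/\ell^2\big)\le\frac2{|\mathcal G|}\int_{\varrho<L/\ell^2}\varrho\le\frac{CL^4}{N_k\ell^2}=O(1/L).$$

*Two typical neighborhoods are orthogonal.* Choose a second label $I'$ independently. Each label of $\mathcal G$ is close to at most $e^{L^{0.15}}$ others. Hence, by (11), with probability $1-O(L^2e^{2L^{0.15}-\gamma L^{0.2}})$, every label of $\mathcal G$ equal or close to $I$ is orthogonal to every one equal or close to $I'$. In particular the two groups are disjoint.

*The local limit.* Fix such $I,I'$, and condition on typical values $Y_I=y$ and $Y_{I'}=y'$. Consider the point process

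$$\big\{\varrho(y)^{1/2}(Y_{I''}-y):\ I''\in\mathcal C(y)\setminus\{I\}\big\}$$

and its analogue at $y'$. Conditional densities are ratios of expressions (17). Since $\varrho(y)^{-1/2}\le\ell/\sqrt L$, each factor $\phi$ is asymptotically constant on bounded sets of the rescaled plane. On such sets, the $j$-point correlation function of the first process is thus

$$(1+o(1))\,\varrho(y)^{-j}\sum_{I_1,\dots,I_j\text{ distinct}}\ \prod_{i=1}^j\phi(y-e_{I_i})=1+o(1).$$

The last equality holds because every term of $\varrho(y)$ is at most $\varrho(y)/L$. The same calculation shows that all joint correlation functions of the two processes tend to $1$.

By the method of moments, the processes converge to two independent Poisson processes of intensity $1$. The convergence is uniform in the conditioning, since all the estimates are. The error in (16) is negligible compared with $\varrho^{-1/2}\ge\ell e^{-L^{0.15}}$. On this scale the map $E\mapsto e^{E/p}$ is asymptotically a similarity, so it preserves the ratios (1).

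*The remaining eigenvalues.* Let $\mathcal S$ consist of the eigenvalues whose labels lie in $\mathcal G$ and satisfy $|v_I\cdot\xi|\le\frac12\log L$. It omits $o(N_k)$ eigenvalues, in probability. Every member of $\mathcal S$ within cylinder distance $\ell$ of $y$ has its label in $\mathcal C(y)$.

So only an omitted eigenvalue can change the list of $K$ nearest neighbors found above. By Sec. II B, this happens for at most $6(K+1)\,o(N_k)$ labels, apart from ties, which have vanishing probability.

We conclude that the vectors (1) at two independently chosen eigenvalues converge in law to $\mathsf P_K\otimes\mathsf P_K$. The mean of the spectral average of $F(\mathbf r)$ therefore tends to $\int F\,d\mathsf P_K$, and its variance tends to zero. This proves the theorem. ∎

## V. Conclusion and Discussion

The connection between Yang–Baxter integrability and Poisson statistics observed in Ref. [2] holds, in the thermodynamic limit, for a family of interacting vertex models with physical weights. The result covers complex spectra and determines angular as well as radial correlations. The proof also identifies the role of commutation: the eigenvectors do not depend on the rows, so eigenvalues can pass one another without deflection. The separation estimates exclude the remaining possibility, that they move together in clusters.

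Three questions are not settled here.

- The strictly homogeneous case $\kappa=0$ is not covered. Our smallest $\kappa$ is below every power of $1/L$, but still far above the mean spacing.
- Condition (2) keeps the Bethe roots of typical states near one closed curve. The proof does not treat strings of roots or Baxter's elliptic model.
- We prove nothing about level repulsion at non-integrable points.

## Appendix A: Two Inequalities

### 1. Propagation of smallness

Let $g$ be analytic on $\mathcal D$ with $|g|\le1$, and let $X\subset J$ have measure at least $|J|/20$. Then

$$\max_{\Gamma\cup J}|g|\le C\big(\sup_X|g|\big)^\theta,\qquad\theta=\gamma L^{-0.01}.\tag{A1}$$

Let $P$ be the Taylor polynomial of $g$ at $z_0$ of degree less than $m$. Its error at a small distance $t$ from $z_0$ is at most $(Ct)^m$. For $t\ge\kappa$, the Remez inequality and Chebyshev's extrapolation bound give $|P|\le(Ct/\kappa)^m\sup_X|P|$ on the disc of radius $t$. Fix $t$ sufficiently small and take $\kappa_0\le t$. On this disc,

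$$|g|\le(C/\kappa)^m\sup_X|g|+C2^{-m}.$$

Optimizing over $m$ and using (3) proves (A1) on the disc. The two-constants theorem extends it to $\Gamma$, changing $\theta$ by a constant factor.

When we apply (A1) to $\operatorname{Re}(e^{i\varphi}f)$ on $J$, we use its analytic extension $\frac12[e^{i\varphi}f(z)+e^{-i\varphi}\overline{f(\bar z)}]$.

### 2. Integer sequences

Let $s\ge2$ and $1/s\le\beta\le1$. Let $\tau\ne0$ be integer valued, with $|\tau|\le2$, and supported on points of the unit circle at mutual angular distances at least $1/s$. Suppose that $\tau$ vanishes on an arc of length $\beta$. If $M\sqrt{\beta/s}\ge C\log s$, then

$$\max_{M\le m\le3M}|\hat\tau(m)|\ge e^{-CM\beta}.\tag{A2}$$

Let $\vartheta_0$ be the argument of the first support point after the empty arc. The interval $(\vartheta_0-\beta,\vartheta_0+1/s)$ contains no other support point. Denote its center by $\vartheta_1$ and its half-length by $\lambda$. With $\mathsf T_{2M}$ the Chebyshev polynomial, put

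$$P(\vartheta)=\mathsf T_{2M}\!\left(\frac{\cos((\vartheta-\vartheta_1)/2)}{\cos(\lambda/2)}\right).$$

This is a trigonometric polynomial of degree $M$. It is bounded by $1$ outside the interval and by $e^{CM\beta}$ everywhere. At $\vartheta_0$ the argument of $\mathsf T_{2M}$ is at least $1+\gamma\beta/s$, so $P(\vartheta_0)\ge\frac12e^{\gamma M\sqrt{\beta/s}}$. Hence

$$\Big|\sum_\vartheta\tau(e^{i\vartheta})e^{2iM\vartheta}P(\vartheta)\Big|\ge P(\vartheta_0)-4\pi s\ge1.$$

The left side is at most $(2M+1)e^{CM\beta}\max_{M\le m\le3M}|\hat\tau(m)|$. The factor $2M+1$ can be absorbed in the exponential, since $M\le sM\beta$ and $M\beta\ge C\log s$. This proves (A2).

## Appendix B: Proof of the Separation Estimates

### 1. Estimate (A)

Suppose that $r_1(I,I')<e^{-L^{0.9}}$. By (A1) and (10),

$$\Big|\sum_jg(u_j)-\sum_jg(u_j')\Big|\le e^{-L^{0.88}}\max_{|u|=R_1}|g|.$$

Taking $g=\Theta(u,\cdot)$ and using (8) gives $\|h_I-h_{I'}\|\le Ce^{-L^{0.88}}$. Next take $g=Z_I^m$, with $M=\lceil L^{0.8}\rceil\le m\le3M$. Then $\tau=I-I'$ satisfies

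$$|\hat\tau(m)|\le e^{-L^{0.87}}\qquad(M\le m\le3M).$$

Consider all nonzero $\tau$ with values in $\{0,\pm1\}$ that obey this bound, and apply (A2) with $s=L$ and $\beta=L^{-0.55}$. Two of them that agree on a fixed arc of length $\beta$ coincide, so there are at most $3^{L^{0.45}}$ of them. None vanishes on an arc of length $\beta$, so each has at least $L^{0.55}$ nonzero values.

For $I-\tau$ to be a label, $I$ must take prescribed values on the support of $\tau$. The fraction of exceptional $I$ is therefore at most

$$(L+1)\,3^{L^{0.45}}\max(\rho,1-\rho)^{L^{0.55}}\le e^{-\sqrt L}.$$

### 2. Reduction to a linear problem

Fix $s\in[L^{1/8},L]$ and put $M=\lceil s^{2/3}\rceil$. Divide the regular labels into *cells*, within which the functions $h_I$ differ by at most $e^{-s^{0.4}}$ on $|u|\le R_1$. Rounding $O(s^{0.4})$ Taylor coefficients shows that $e^{Cs^{0.8}}$ cells suffice. In each cell choose one label. Call its map $Z_*$, and put $u_*=Z_*^{-1}$.

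We need a polynomial that separates the upper and lower half circles. For $u=e^{i\vartheta}$ and $x=(1+\sin\vartheta)/2$, let

$$\chi_+(u)=\sum_{j>M/2}\binom Mjx^j(1-x)^{M-j},\qquad\chi_-=1-\chi_+.$$

These are Laurent polynomials of degree at most $M$. If $\operatorname{Re}\sin\vartheta\le0$, then $|x|\le|1-x|$, and so

$$|\chi_+|\le|4x(1-x)|^{M/2}=|\cos\vartheta|^M.$$

The same bound holds for $\chi_-$ when $\operatorname{Re}\sin\vartheta\ge0$.

The *test functions* of a cell are $g=Z_*^m\chi_\pm$, for $M\le m\le3M$. They are analytic and bounded by $C^M$ on $|u|\le R_1$. Within distance $O(L^{-0.4})$ of the unit circle they satisfy $|g|+|g'|\le e^{s^{0.3}}$, since $ML^{-0.4}\le s^{0.27}$. For an angle $\varphi$, define

$$\eta_\omega(g)=e^{i\varphi}g\big(u_*(\omega)\big)+e^{-i\varphi}g\big(\overline{u_*(\omega)}\big).$$

Suppose that $r_2(I,I')\le e^{-s^{0.8}}$. Round the minimizing angle to a fixed grid of $O(e^{s^{0.8}})$ angles $\varphi$. By (A1) and (10), the sums $\sum_j[e^{i\varphi}g(u_j)+e^{-i\varphi}g(\bar u_j)]$ for $I$ and $I'$ differ by at most $e^{-s^{0.7}}$. Here we used $\theta s^{0.8}\ge\gamma s^{0.72}$. Replacing the roots by those of the cell representatives gives

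$$\Big|\sum_{\omega\in I}\eta_\omega(g)-\sum_{\omega\in I'}\eta'_\omega(g)\Big|\le\varepsilon:=e^{-s^{0.39}}\tag{B1}$$

for all test functions of both cells, where $\eta'$ refers to the cell of $I'$.

Fix $0<\alpha\le\pi/4$. Let the *upper arc* be $\alpha\le\arg\omega\le\pi-\alpha$, and the *lower arc* its conjugate. On the upper arc, $\eta_\omega(Z_*^m\chi_+)=e^{i\varphi}\omega^m+O(e^{-\gamma M})$, with $\gamma$ depending on $\alpha$. The same holds on the lower arc with $\chi_-$.

Now apply (A2) with $\beta=s^{-0.3}$. For every nonzero integer-valued $\tau$ with $|\tau|\le2$, supported on $1/s$-separated sites of one arc,

$$\max_g\Big|\sum_\omega\tau(\omega)\eta_\omega(g)\Big|\ge e^{-s^{0.38}}>10\varepsilon.\tag{B2}$$

### 3. Estimate (B)

Take $\alpha=\pi/4$, and choose a $1/s$-separated set $X$ of at least $\gamma s$ sites in the upper arc. Fix $I$, the angle $\varphi$ and the cell of $I'$. By (B1) and (B2), the restriction of $I'$ to $X$ is determined by its restriction to the other sites. Summing over angles and cells, the fraction of possible $I'$ is at most

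$$(L+1)\,e^{Cs^{0.8}}\max(\rho,1-\rho)^{|X|}\le e^{-\gamma s}.$$

### 4. Estimate (C)

We use the standard Cauchy–Schwarz argument for additive energy [17]. Take $s=L$. Fix $\varphi$, the two cells, the restrictions of $I$ and $I'$ outside the two arcs, and their cardinalities on each arc. There are $e^{C\alpha L+o(L)}$ such choices.

Write $A,B$ for the upper and lower parts of $I$, and $A',B'$ for those of $I'$. By regularity, each ranges over a family of at most $D=N^{1/2}e^{o(L)}$ sets. Let $q_0$ be the number of quadruples $(A,B,A',B')$ satisfying (B1). By (B2), any three entries determine the fourth.

At least $q_0^2/D^2$ ordered pairs of solutions share the same $(A',B')$. Subtracting their inequalities gives

$$\eta(A_1)+\eta(B_1)-\eta(A_2)-\eta(B_2)=0\quad\text{up to }2\varepsilon,$$

where $\eta(A)=\sum_{\omega\in A}\eta_\omega$. Each such quadruple arises from at most $D$ choices of $(A',B')$. The number $q_1$ of these quadruples thus satisfies $q_1\ge q_0^2/D^3$.

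Repeat the argument with pairs of these quadruples that share $(B_1,B_2)$. By (B2), the resulting relation is exact:

$$A_1+A_4=A_2+A_3.\tag{B3}$$

Each solution again arises at most $D$ times. Hence the number $q_2$ of solutions of (B3) satisfies $q_2\ge q_1^2/D^3\ge q_0^4/D^9$.

On the other hand, (B3) determines $A_3$ and forces $A_1\cap A_4\subset A_2$. For three independent uniform sets of the prescribed size, this inclusion has probability at most

$$(L+1)^3\big(1-\rho^2(1-\rho)+o(1)\big)^{L/5}\le e^{-\gamma_1L},$$

with $\gamma_1>0$ independent of $\alpha$. Thus $q_2\le D^3e^{-\gamma_1L}$, and so $q_0\le D^3e^{-\gamma_1L/4}$. The total number of pairs is at most $N^{3/2}e^{(C\alpha-\gamma_1/4+o(1))L}$. Choosing $\alpha$ small proves (C).
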